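\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bfE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}

\begin{document}

\title[Failure of the Efros--Shklovskii law for few-electron hopping]
{Failure of the Efros--Shklovskii law for few-electron hopping in the three-dimensional Coulomb glass}
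\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study electrons hopping on a three-dimensional Poisson point process with energy marks, keeping both Pauli exclusion and Coulomb repulsion. Up to $m$ electrons may jump at once. We prove that, with high probability, the conductivity $\sigma$ of a periodic sample of side $N$ at inverse temperature $\beta$ satisfies
\[
(m\log N)^{-\kappa}\le \beta^{-1}\log(1/\sigma)\le(\log N)^{\kappa}
\]
as soon as $N$ and $\beta$ exceed $(m\log N)^\kappa$. In particular, if $m$ is bounded and $N$ is any power of $\beta$, then $\log(1/\sigma)=\beta^{1+o(1)}$, so that neither Mott's law nor the Efros--Shklovskii law holds. Uniformly in the volume, we show that nearly all electrons are confined up to time $\exp(\beta^{1-\delta})$ and that the Coulomb gap is at least stretched exponential. The proofs rest on a lower bound for the number of soft dipoles, which requires no information on the decay of correlations.
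\end{abstract}

\maketitle

\section{Introduction and results}

Variable range hopping is the standard explanation for the low temperature conductivity of disordered insulators \cite{SE}. In three dimensions it predicts $\log(1/\sigma)\asymp\beta^{1/4}$ for noninteracting electrons \cite{Mo}, and $\log(1/\sigma)\asymp\beta^{1/2}$ in the presence of Coulomb repulsion \cite{ES}. These are Mott's law and the Efros--Shklovskii law. The mathematical theory has concentrated on a mean field model, in which a single particle walks on a marked point process. For this walk Caputo, Faggionato and Prescott \cite{CFP} proved the quenched invariance principle, and the diffusion coefficient is known to decay as predicted \cite{FSS,FM,F}. Here we consider the interacting electrons themselves, in the same kind of environment, and find a different behavior.

\subsection{The model}
Let $\bbT=(\bbR/N\bbZ)^3$, with distance $|x-y|$ and balls $B(z,r)$, $B_r=B(0,r)$. Let $\xi$ be a Poisson point process of unit density on $\bbT$. Its points, called \emph{sites}, carry i.i.d.\ energy marks $E_x$. We assume that the law $\nu$ of the marks is the convolution of a compactly supported law $\nu_0$ with a centered Gaussian law of variance $\varsigma^2>0$. Both $\nu_0$ and $\varsigma$ are arbitrary. We write $\bbP$ and $\bbE$ for the law of this environment and its expectation.

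The Coulomb potential $g$ is defined by $-\Delta g=4\pi(\delta_0-N^{-3})$ and $\min g=1/N$. By scaling,
\begin{equation}\label{green}
g(x)\ge c|x|^{-1},\qquad |\nabla^k g(x)|\le C_k|x|^{-1-k}\quad(k\ge0),
\end{equation}
and $\nabla g(x)=-x/|x|^3+O(N^{-2})$ for $|x|\le N/4$. There are $\lfloor|\xi|/2\rfloor$ electrons, at most one per site. A configuration is described by the charges $q_x=\frac12$ at occupied sites and $q_x=-\frac12$ at empty ones. Its energy is
\[
H(q)=\sum_{x\in\xi}E_xq_x+\frac12\sum_{x\ne y}g(x-y)\,q_xq_y ,
\]
and $\pi\propto e^{-\beta H}$ is the Gibbs measure. This is the Coulomb glass of Efros \cite{E1} with randomly placed sites. Other values of the density and of the electron charge are obtained by a change of units.

Fix $m\ge1$. A \emph{move} is a vector $\tau\in\{0,\pm1\}^\xi$ with $l$ entries $-1$ and $l$ entries $+1$, where $1\le l\le m$. It is a \emph{hop} if $l=1$. Match the negative entries to the positive ones so as to minimize the total length. Let $\ell(\tau)$ be this length and $D(\tau)\in\bbR^3$ the sum of the $l$ displacements. Whenever $q+\tau$ is a configuration, the system jumps from $q$ to $q+\tau$ at rate
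\begin{equation}\label{rates}
c(q,\tau)=e^{-\ell(\tau)/a}\min\bigl\{1,e^{-\beta[H(q+\tau)-H(q)]}\bigr\},
\end{equation}
where $a>0$ is fixed. The case $m=1$ is the usual hopping dynamics; see \cite{BSO} for $m>1$. The conductivity is given by the Green--Kubo formula
\begin{equation}\label{GK}
\sigma=\frac{\beta}{2N^3}\inf_F\sum_{q,\tau}\pi(q)\,c(q,\tau)\bigl[D_1(\tau)+F(q+\tau)-F(q)\bigr]^2 ,
\end{equation}
where $F$ ranges over all functions of the configuration. The infimum is the asymptotic variance per unit time of the total displacement of the electrons in the first direction.

\subsection{Main results}

\begin{theorem}\label{main}
There is a constant $\kappa<\infty$ with the following property. If $N$ is large enough and $(m\log N)^\kappa\le\min\{N,\beta\}$, then with probability at least $1-1/N$,
\begin{equation}\label{maineq}
\exp\bigl\{-\beta(\log N)^{\kappa}\bigr\}\le\sigma\le\exp\bigl\{-\beta(m\log N)^{-\kappa}\bigr\}.
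\end{equation}
\end{theorem}

The upper bound uses only that the rates are reversible and at most one. It therefore reflects energy barriers, and not the cost of long jumps. Taking $c=\delta/(2\kappa)$ gives the following.

\begin{corollary}\label{cor}
For every $\delta\in(0,1)$ there is $c>0$ such that, if $\beta$ is large, $m\le\beta^c$ and $\beta^\delta\le N\le\exp(\beta^c)$, then with probability at least $1-1/N$,
\[
\beta^{1-\delta}\le\log(1/\sigma)\le\beta^{1+\delta}.
\]
\end{corollary}

Thus, in samples of polynomial size, a stretched exponential law of any exponent less than one requires that a power of $\beta$ electrons be allowed to jump simultaneously. The corollary covers samples far larger than the hopping length and the percolation length of the Efros--Shklovskii theory, which are powers of $\beta$. Without the Coulomb term, such samples do exhibit variable range hopping; see Appendix \ref{free}.

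The next two results have no upper restriction on the volume. In the Efros--Shklovskii picture, a polynomially small fraction of the electrons carries the current, by hops of length $\beta^{1/2}$ that take a time $\exp(C\beta^{1/2})$. For $m=1$ this does not happen.

\begin{theorem}\label{confined}
Let $m=1$ and $\delta\in(0,1)$, and start the dynamics from $\pi$. Let $V$ be the number of electrons that reach distance $\beta^\delta$ from their initial position before time $\exp(\beta^{1-\delta})$. There is $c>0$ such that, for large $\beta$ and all $N\ge\beta$, the mean of $V$ over environment and dynamics is at most $N^3\exp(-\beta^c)$.
\end{theorem}

The one-particle energies of a configuration are
\[
\epsilon_x=E_x+\sum_{y\ne x}g(x-y)q_y .
\]
A hop from $x$ to $y$ changes $H$ by $\epsilon_y-\epsilon_x-g(x-y)$. In the ground state, which is a.s.\ unique, all occupied levels therefore lie below all empty ones. Let $\epsilon_F$ be the midpoint of the gap between them.

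\begin{theorem}\label{gap}
There is $c>0$ such that, for small $\varepsilon>0$ and all $N\ge1/\varepsilon$, the ground state satisfies
\[
N^{-3}\,\bbE\,\#\{x\in\xi:|\epsilon_x-\epsilon_F|\le\varepsilon\}\le\exp(-\varepsilon^{-c}).
\]
\end{theorem}

\subsection{Background and discussion}
For the walk of \cite{CFP} in dimension $d\ge2$, with i.i.d.\ marks of density proportional to $|E|^\gamma$, minus the logarithm of the diffusion coefficient is of order $\beta^{(\gamma+1)/(\gamma+1+d)}$ \cite{FSS,FM}. The constant is expressed through a percolation threshold in \cite{F}; see \cite{FH} for the crossing estimates involved. Efros and Shklovskii \cite{ES} argued that stability under single hops forces $\gamma=d-1$, which gives the exponent $1/2$. Their law has been observed in many experiments \cite{Sh}.

Whether one may treat the interaction in this way is an old question. Efros \cite{E1} pointed out that in three dimensions an added charge should flip many \emph{soft dipoles}, that is, short hops of very small energy. This led to the prediction of an exponential Coulomb gap, and of conduction by many-electron polarons \cite{E1,BSE}. The exponential gap was not seen in simulations. Efros later proposed a scenario without polarons, in which the density of dipoles with energy below $w$ is only of order $w^{3/2}$, and described the problem as unsolved \cite{E2}. In \cite{ESS} the original prediction was defended. The role of simultaneous jumps has also been disputed on numerical grounds, mainly in two dimensions \cite{TE,SOP,BSO}. We know of no rigorous result on the conductivity of this model in the literature.

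The mechanism behind our theorems is that of \cite{E1}. Suppose that an electron leaves a region of size $R$. The energy of a dipole of length $p$ in that region then changes by about $p/R^2$. If the dipole is softer than this, it is in an excited state either before or after the jump. This creates a barrier, as in Marcus' theory of electron transfer \cite{Ma}. The main task is to prove that such dipoles exist with overwhelming probability (Theorem \ref{soft}). In particular we find a density at least $cw^{4/3}$, which excludes the scenario of \cite{E2} for our model.

The natural way to produce a soft dipole is to tune the marks of two close sites. However, flipping the dipole may trigger a rearrangement of other electrons, so that the state collapses before the dipole has become soft. Nothing is known about the size of these rearrangements. Moreover, we have to control them conditionally on the rare event that soft dipoles are absent.

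We get around this by adding to $H$ a small positive quadratic form $tQ$, which makes every state more stable. After a shift of the environment that depends on the state, the weight of the rare event increases with $t$ and stays bounded. Hence its logarithmic derivative is moderate for some $t$, and this derivative controls the probability of a rearrangement. We then tune the marks in the modified model. This can be done in so many disjoint ways that the weight must have been small. We never need to return to the original Hamiltonian. A general form $Q$ would require too large a shift, and we use electrostatics to produce the shift cheaply, by moving frozen charges.

We note three limitations. First, we do not bound $\sigma$ when $N\to\infty$ at fixed $\beta$, because we cannot exclude that exceptional regions of density $\exp(-\beta^c)$ percolate. Second, we do not decide whether unrestricted simultaneous jumps restore the Efros--Shklovskii law, as expected in \cite{E1,ESS}. Third, the proof uses arbitrarily close pairs of sites, so it does not cover the lattice model. We also stress that $\kappa$ is large. The results are asymptotic and do not conflict with data at accessible temperatures.

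\subsection{Outline of the paper}
Section \ref{env} bounds the electrostatic potential and proves the lower bound in \eqref{maineq}. In Section \ref{deduce} we state the estimate on soft dipoles and deduce the remaining results from it. Sections \ref{restricted}--\ref{proofsoft} prove that estimate. The appendix treats the model without interaction.

Constants $c,C$ may depend on $\nu$ and $a$. Throughout, $\La$ is a large integer and
\begin{equation}\label{param}
R=\La^A,\qquad p=R^{-6/25},\qquad w=R^{-9/4},\qquad N\ge R^5,\qquad\beta\ge R^5 .
\end{equation}
We write $X\preceq Y$ if $X\le\La^KY$ for all large $\La$, with an absolute constant $K$ that does not depend on $A$. For instance $\log R\preceq1$. The constant $A$ is fixed so large that $\La^K=o(R^{1/200})$ for each of the finitely many such $K$ below.

\section{The random environment}\label{env}

\subsection{Regular environments and stable configurations}
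Set $\lambda(z)=\max\{\La,\log|z|\}$. Since $|\nabla\lambda|\le e^{-\lambda}$, this weight is practically constant on balls whose radius is a power of $\lambda(z)$. A site is \emph{isolated} if no other site lies within distance $1/10$ of it. The environment is \emph{regular} if, for every $z\in\bbT$:
\begin{enumerate}[(R1)]
\item $B(z,1)$ contains at most $\lambda(z)$ sites, all with $|E_x|\le\lambda(z)$;
\item for $\lambda(z)\le t\le\lambda(z)^4$, the ball $B(z,t-1)$ contains at least $\frac9{10}|B_t|$ isolated sites, and $B(z,t+1)$ contains at most $\frac{11}{10}|B_t|$ sites.
\end{enumerate}
A configuration is \emph{stable} if no hop from a site $x$ to a site $y$ lowers $H$ by more than $10(\lambda(x)+\lambda(y))/\beta$.

\begin{lemma}\label{typical}
The environment is regular with probability at least $1-e^{-2\La}$. In a regular environment, $\pi(q\text{ is stable})\ge1-e^{-2\La}$.
\end{lemma}
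\begin{proof}
Isolated sites have density $e^{-4\pi/3000}>0.99$, and their numbers in unit cubes form a bounded field with finite range of dependence. Poisson and Gaussian tail bounds and Hoeffding's inequality show that (R1) or (R2) fails somewhere in the unit cube at $z$ with probability at most $e^{-10\lambda(z)}$. The sum over the cubes is at most $Ce^{-7\La}$.

The $\pi$-probability that a given hop lowers $H$ by more than $u$ is at most $e^{-\beta u}$. So instability has probability at most $(\sum_xe^{-10\lambda(x)})^2$, and we use (R1).
\end{proof}

\subsection{A bound on the potential}
Let $\bar g$ be the convolution of $g$ with a smooth radial probability density supported in $B_1$. By the mean value property, $\bar g-g$ is a constant of order $N^{-3}$ outside $B_1$. Hence, for any family of charges $q_x=\pm\frac12$ whose sum is bounded,
\begin{equation}\label{smear}
|g*q(z)-\bar g*q(z)|\le C+C\sum_{x:\,|x-z|\le1}|x-z|^{-1}.
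\end{equation}
Write $\psi=\bar g*q$. In a regular environment $|\Delta\psi|\le C\lambda$, and
\begin{equation}\label{iso}
|\epsilon_x-\psi(x)|\le C\lambda(x)\qquad\text{for isolated }x .
\end{equation}
The next proof uses the maximum principle, as is customary for Coulomb ground states; see e.g.\ \cite{LRY}.

\begin{lemma}\label{screen}
Let the environment be regular and $q$ stable. There is $\mu\in\bbR$ such that
\begin{enumerate}[(i)]
\item $\epsilon_x\le\mu+10\lambda(x)$ at occupied sites and $\epsilon_x\ge\mu-10\lambda(x)$ at empty sites;
\item $|\psi(z)-\mu|\le\lambda(z)^6$ for all $z$;
\item every ball $B(z,\lambda(z)^4)$ contains an occupied isolated site and an empty isolated site.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $g>0$, stability gives $\epsilon_x-10\lambda(x)\le\epsilon_y+10\lambda(y)$ for all occupied $x$ and empty $y$. This is (i).

Fix $z$ and write $\lambda=\lambda(z)$. Suppose that $\lambda^2\le r\le\lambda^4$ and that all isolated sites in $B(z,r)$ are empty. By (R2), $\int_{B(z,t)}\Delta\psi\ge ct^3$ for $\lambda\le t\le r$. For $t\le\lambda$ this integral is at least $-C\lambda t^3$. Hence the mean of $\psi$ over $\partial B(z,r)$ exceeds $\psi(z)$ by
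\begin{equation}\label{mean}
\int_0^r\frac{dt}{4\pi t^2}\int_{B(z,t)}\Delta\psi\ \ge\ cr^2 .
\end{equation}

Suppose now that $\psi-\mu-\lambda(\cdot)^6$ has a positive maximum, attained at $z$. Then $u=\psi(z)+1-\psi$ is nonnegative on $B(z,2\lambda^2)$, with $u(z)=1$ and $|\Delta u|\le C\lambda$. Harnack's inequality gives $u\le C\lambda^5$ on $B(z,\lambda^2)$, so $\psi\ge\mu+\lambda^6/2$ there. By (i) and \eqref{iso}, all isolated sites of this ball are empty. Then \eqref{mean} makes a spherical mean of $u$ negative, which is absurd. The lower bound in (ii) is symmetric. Finally, \eqref{mean} with $r=\lambda^4$ is incompatible with (ii), and so is its counterpart for occupied sites. This proves (iii).
\end{proof}

\begin{lemma}\label{close}
Let the environment be regular and $q$ stable. Let $x,y\in B_{R^3}$ be sites with $|x-y|\le\La^{-7}$, and suppose that no other site lies in $B(x,1)$. Then exactly one of $x,y$ is occupied. If $E_y-E_x\ge\La^7|x-y|+R^{-1}$, then $x$ is the occupied one.
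\end{lemma}
\begin{proof}
Let $\psi'$ be the unsmoothed potential of the other sites. On $B(x,1/2)$ we have $|\psi'-\mu|\le2\La^6$ and $|\Delta\psi'|\le1$. Thus $|\nabla\psi'|\le C\La^6$ on $B(x,1/4)$. If both sites were occupied, then $\epsilon_x\ge\mu+c\La^7-3\La^6$, contradicting Lemma \ref{screen}(i). Likewise they cannot both be empty. If $y$ is occupied, the hop from $y$ to $x$ lowers $H$ by at least $E_y-E_x-C\La^6|x-y|$. By stability this is less than $R^{-1}$.
\end{proof}

\subsection{The lower bound in Theorem \ref{main}}\label{lower}
We take $\kappa=10A$ and, in this subsection, $\La=\lceil\log N\rceil$. Then \eqref{param} holds and $\lambda\equiv\La$. Let the environment be regular and $q$ stable. By Lemma \ref{screen}(iii) there is a loop of isolated sites $x_0,x_1,\dots,x_l=x_0$, with $l\le N$ and steps at most $6\La^4$, which winds once around the first direction, and in which only $x_0$ is occupied. Move the electron from $x_0$ around this loop. By \eqref{iso} and Lemma \ref{screen}(ii), all intermediate configurations have energy at most $H(q)+3\La^6$.

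For any $F$, the brackets in \eqref{GK} add up to $N$ along the loop, so one of them is at least $1$. The corresponding term of \eqref{GK} is at least $\pi(q)\exp\{-6\La^4/a-3\beta\La^6\}$. Each term arises from at most $|\xi|^2\le N^7$ configurations $q$. Summing over stable $q$ gives $\sigma\ge\exp(-\beta\La^7)$, with probability at least $1-N^{-2}$. \qed

\section{Soft dipoles and the proof of the main results}\label{deduce}

Let $e$ be a unit vector. A \emph{soft dipole with direction $e$} is a pair of sites $(x,y)$ such that $x$ is occupied, $y$ is empty,
\begin{equation}\label{shape}
p\le e\cdot(y-x)\le|y-x|\le2p ,
\end{equation}
and the hop from $x$ to $y$ increases $H$ by at most $w$. Our main estimate is the following.

\begin{theorem}\label{soft}
Assume \eqref{param}, with $\La$ large. Sample the environment from $\bbP$ and then $q$ from $\pi$. For every $z$ and $e$, the probability that $B(z,R)$ contains no soft dipole with direction $e$ is at most $e^{-\La}$.
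\end{theorem}

Letting $\beta\to\infty$, the same bound holds for the ground state. What makes the estimate useful is that $w=R^{-1/100}\,pR^{-2}$ is much smaller than $pR^{-2}$.

Define the \emph{flux} of a move by
\[
\cC(\tau)=\sum_q\min\{\pi(q),\pi(q+\tau)\}.
\]
In equilibrium $\tau$ is performed at mean rate $e^{-\ell(\tau)/a}\cC(\tau)$. Call $\tau$ \emph{open} if $\cC(\tau)\ge\exp(-\beta R^{-4})$. Call a site \emph{active} if it belongs to the support of an open move. In this section we assume $m\le\La$ and set $\rho=\La^3R$. The \emph{clusters} of a finite set are its connected components when points at distance at most $\rho$ are joined.

\subsection{Charged moves}
A move is \emph{charged} if its sum over some cluster of its support is not zero. A hop is charged exactly when it is longer than $\rho$.

\begin{lemma}\label{charged}
Let $\tau$ be a charged move whose support is a deterministic set $X\subset\bbT$. In the environment $\xi\cup X$, with arbitrary marks on $X$, the probability that $\tau$ is open is at most $3e^{-\La}$.
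\end{lemma}
\begin{proof}
Let $h=g*\tau$ and choose a cluster with nonzero sum. Let $\theta$ equal $1$ within distance $\rho/4$ of this cluster and $0$ beyond distance $\rho/2$, with $|\nabla\theta|\le4/\rho$. Then $|\int\nabla\theta\cdot\nabla h|\ge4\pi$, and $\nabla\theta$ is supported on a set of volume at most $Cm\rho^3$. So there is a point $z$ at distance at least $\rho/4$ from $X$ with $|\nabla h(z)|\ge c/(m\rho^2)$. On $B(z,R)$ the vector $\nabla h$ varies by at most $CmR\rho^{-3}=o(1/(m\rho^2))$. Take $e=-\nabla h(z)/|\nabla h(z)|$. For all $x,y\in B(z,R)$ satisfying \eqref{shape},
\begin{equation}\label{field}
h(y)-h(x)\le-c\La^{-7}pR^{-2}\le-4w .
\end{equation}

Before the move the charges on $X$ equal $-\tau/2$, and after it they equal $\tau/2$. The remaining charges $q$ form a configuration of our model on $\xi$, with the correct number of electrons. Let $H'$ and $\pi'$ refer to that model. The energies before and after the move are $H_\mp(q)=H'(q)\mp\frac12h\cdot q+c_\mp$, with constants $c_\mp$. The full partition function is at least the geometric mean of $\sum_q e^{-\beta H_-(q)}$ and $\sum_q e^{-\beta H_+(q)}$. Bounding each minimum in $\cC(\tau)$ by a geometric mean, we get
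\begin{equation}\label{hell}
\cC(\tau)^{-2}\ge\pi'\bigl(e^{-\beta h\cdot q/2}\bigr)\,\pi'\bigl(e^{\beta h\cdot q/2}\bigr).
\end{equation}

By Theorem \ref{soft} and Markov's inequality, outside an event of probability $3e^{-\La}$ the ball $B(z,R)$ has at most $R^4$ sites and contains a soft dipole with direction $e$ with $\pi'$-probability at least $1/2$. Then some pair $(x,y)$ is such a dipole on an event $G$ with $\pi'(G)\ge R^{-8}/2$. The hop from $x$ to $y$ is injective on $G$, so \eqref{field} gives
\[
\pi'\bigl(e^{-\beta h\cdot q/2}\bigr)\ge e^{-\beta w+2\beta w}\,\pi'\bigl(e^{-\beta h\cdot q/2}\one_G\bigr).
\]
By \eqref{hell} and Schwarz' inequality, $\cC(\tau)^{-2}\ge e^{\beta w}\pi'(G)^2$. Thus $\cC(\tau)\le2R^8e^{-\beta w/2}$, and $\tau$ is not open.
\end{proof}

\subsection{Active sites}
Different open moves may be performed in different excited states. For this reason we count active sites by a convexity argument, in the manner of Aleksandrov's maximum principle.

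\begin{lemma}\label{active}
A given ball of radius $\La^3\rho$ contains $4\La^2$ or more active sites with probability at most $e^{-\La}$.
\end{lemma}
\begin{proof}
Write $k=\La$ and $\varepsilon=R^{-4}$. For each active site $x$ in the ball choose an open move $\tau_x$ involving $x$. Join $x$ to the other active sites of the ball that are involved in $\tau_x$. This graph has average degree at most $4m-2$. If it has at least $4\La^2$ vertices, Tur\'an's theorem provides sites $x_1,\dots,x_k$ such that the restriction of $\tau_{x_i}$ to $\{x_1,\dots,x_k\}$ is $\pm e_i$, for each $i$. We bound the probability that $k$ given sites have this property, conditionally on everything except their marks $\varphi\in\bbR^k$.

Their occupation numbers $v\in\{0,1\}^k$ have law $\pi(v)\propto e^{-\beta[G(v)+\varphi\cdot v]}$, where $G(v)\in(-\infty,\infty]$ does not depend on $\varphi$. Let $\Psi(\varphi)=\min_v[G(v)+\varphi\cdot v]$. Since $\cC(\tau_{x_i})\le\sum_v\min\{\pi(v),\pi(v+e_i)\}$, there is $v^i$ such that both $v^i$ and $v^i+e_i$ have probability at least $2^{-k}e^{-\beta\varepsilon}\ge e^{-2\beta\varepsilon}$. These $2k$ vectors attain the minimum defining $\Psi(\varphi)$ up to $2\varepsilon$. Their convex hull contains the cube $k^{-1}\sum_iv^i+[0,1/k]^k$. Let $I_\varphi\subset[0,1]^k$ be the concentric cube of half the side. For $y\in I_\varphi$ and $z\in\bbR^k$,
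\[
\Psi(\varphi+z)-y\cdot z\le\Psi(\varphi)+2\varepsilon-\frac{|z|_1}{4k}.
\]
So the function $\varphi'\mapsto\Psi(\varphi')-y\cdot\varphi'$ attains its maximum, and does so only within $\ell^\infty$-distance $8k\varepsilon$ of $\varphi$.

It follows that two such vectors $\varphi$ at distance more than $16k\varepsilon$ have disjoint cubes $I_\varphi$. All such $\varphi$ are therefore covered by $(2k)^k$ cubes of side $32k\varepsilon$. As $\nu$ has a bounded density, their probability is at most $(Ck^2\varepsilon)^k$. The expected number of $k$-tuples of sites in the ball is at most $(C\La^{18}R^3)^k$. The product of the two bounds is $(C\La^{20}/R)^\La\le e^{-\La}$.
\end{proof}

\subsection{The upper bound in Theorem \ref{main}}
Take $\La=\lceil10m\log N\rceil$. Then $R^5\le(m\log N)^\kappa$, so \eqref{param} holds. By Mecke's formula and Lemma \ref{charged}, the expected number of open charged moves is at most $\sum_{l\le m}3N^{6l}e^{-\La}\le6N^{-4}$. Apply Lemma \ref{active} to the balls centered at the points of a unit grid. With probability at least $1-N^{-2}$, no open move is charged, $|\xi|\le2N^3$, and every cluster of active sites has fewer than $4\La^2$ elements. These clusters then have diameter at most $R^2$.

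Choose a base point in each cluster of active sites. For active $x$, let $\chi_x$ be the first coordinate of the shortest vector from $x$ to its base point. Set $\chi_x=0$ at the other sites. An open move $\tau$ is not charged, so it has zero sum on each cluster of active sites. It can therefore be realized by displacements inside these clusters. This shows that $D_1(\tau)+\chi\cdot\tau\in N\bbZ$ and that $|D(\tau)|\le\ell(\tau)\le mR^2$. Since $|\chi\cdot\tau|\le2mR^2$ and $3mR^2<N$, we conclude that $D_1(\tau)+\chi\cdot\tau=0$.

Use $F(q)=\chi\cdot q$ in \eqref{GK}. Open moves contribute nothing. There are at most $m(2N^3)^{2m}$ other moves, and each contributes at most $(3mN)^2\exp(-\beta R^{-4})$ to the sum. Hence
\[
\sigma\le\beta\,e^{2\La}\exp(-\beta R^{-4})\le\exp(-\beta R^{-5}),
\]
which proves the upper bound. \qed

\subsection{Proof of Theorem \ref{confined}}
Take $\La=\lfloor\beta^{\delta/(6A)}\rfloor$ and let $B'=B_{\La^3\rho}\subset B_{R^2}$. By translation invariance and Schwarz' inequality, it suffices to bound the probability that some electron starting in $B_1$ leaves $B'$ before time $\exp(\beta^{1-\delta})$.

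By Mecke's formula and Lemmas \ref{charged} and \ref{active}, outside an event of probability $CR^6\beta^3e^{-\La}$ there are fewer than $4\La^2$ active sites in $B'$, and no open hop from $B'$ has length in $(\rho,\beta]$. An escaping electron must then make a hop from a site of $B'$ which is not open, or is longer than $\beta$. By stationarity, the expected number of such hops in the given time is at most
\[
CR^6\exp(\beta^{1-\delta})\bigl[\exp(-\beta R^{-4})+\exp(-\beta/(2a))\bigr].
\]
Since $R^4\le\beta^{2\delta/3}$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{gap}}
Take $\La=\lfloor\varepsilon^{-1/(5A)}\rfloor$. With probability at least $1-2e^{-\La}$, the ground state has soft dipoles with both directions $\pm e_1$ in $B(\La Re_1,R)$. By Schwarz' inequality it suffices to show that, on this event, no site $x_0\in B_1$ has $|\epsilon_{x_0}-\epsilon_F|\le\varepsilon$.

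Suppose that $x_0$ is such a site and is empty. Let $y_0$ be the occupied site of highest one-particle energy. Then $\epsilon_{x_0}-\epsilon_{y_0}\le2\varepsilon$. The hop from $y_0$ to $x_0$ cannot lower $H$, so $g(x_0-y_0)\le2\varepsilon$ and $|x_0-y_0|\ge cR^5$. On the above ball, $h=g(\cdot-x_0)-g(\cdot-y_0)$ has gradient $-(\La R)^{-2}(e_1+o(1))$. So \eqref{field} holds for the soft dipole with direction $e_1$. Performing both hops changes $H$ by at most $2\varepsilon+w-4w<0$, a contradiction. If $x_0$ is occupied, use the lowest empty level and the direction $-e_1$. \qed

\section{The restricted model}\label{restricted}

We begin the proof of Theorem \ref{soft}, in which we may take $z=0$. We single out two families of close pairs. The first are frozen, and moving them will generate external potentials. The second are the candidates for soft dipoles.

\subsection{Frozen pairs and test pairs}
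Let $s=\La^{-10}$. Start from a Poisson process $\xi^0$ with i.i.d.\ marks $E^0$, whose law is the convolution of $\nu_0$ with a centered Gaussian law of variance $\varsigma^2-s^2$. Displace each point by a random vector and add a random number $\phi$ to its mark. All coordinates of these perturbations are independent centered Gaussians of variance $s^2$. The result has law $\bbP$.

Cover $B_{5R^2}$ by disjoint cubes $C_i$ of side $\La^{10}$ that meet it. In each $C_i$ look for two points of $\xi^0$ whose distance lies in $[\La^{-8},2\La^{-8}]$, whose marks $E^0$ differ by at least $1$, and which have no other point of $\xi^0$ within distance $3$. If there are such pairs, select one and order its two points, using the lexicographic order of the positions. This is the $i$-th \emph{frozen pair}. Let $z_i$ be its first point and $d_i$ the displacement of that point. Let $z_i'$ be the displaced position of the second point. Set $\zeta_i=1$ if the first point has the lower mark $E^0$, and $\zeta_i=-1$ otherwise.

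Let $S\subset\xi$ be the set of sites outside the frozen pairs. Let $\cF$ be generated by all the variables except $\phi=(\phi_x)_{x\in S}$ and $d=(d_i)$. Write $\bfE$ for the conditional expectation given $\cF$. Under it, the coordinates of $(\phi,d)$ are still independent centered Gaussians of variance $s^2$. Let $\cD=\{\max_i|d_i|\le1/8\}$.

Next, fix disjoint cubes of side $\La^5/p$ inside $B_R$, arranged in $\La$ groups of $n$ cubes each. We can do so with different groups at distance at least $R/\La^2$, and with
\begin{equation}\label{enne}
n\ge\La^{-20}(pR)^3,\qquad\text{so that}\qquad nw\ge\La^{-20}R^{3/100}.
\end{equation}
In the $j$-th cube select, in an $\cF$-measurable way, a \emph{test pair} $x_j,y_j\in S$. We require that it satisfy \eqref{shape}, that $|E^0_{x_j}-E^0_{y_j}|\le s$, and that all other sites of $S$ and all $z_i,z_i'$ lie outside $B(x_j,2)$. Set $\tau_j=\one_{y_j}-\one_{x_j}$.

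Let $\cA\in\cF$ be the event that all frozen pairs and test pairs exist, that $|z_i-z_i'|\le1/8$ and $\operatorname{dist}(z_i,S)\ge1$ for all $i$, and that each ball $B(z,1)$ contains at most $\lambda(z)$ sites of $S$.

\subsection{Good configurations}
Let $\Sigma$ be the set of $q\in\{\pm\frac12\}^S$ with total charge $\lfloor|\xi|/2\rfloor-|\xi|/2$ in which each test pair holds exactly one electron. Extend $q$ to $\xi$ by giving the $i$-th frozen pair the charges $\zeta_i/2$ and $-\zeta_i/2$. Up to a constant, the energy of this configuration is
\begin{gather*}
H_\Phi(q)=\Phi\cdot q+\frac12\sum_{x\ne y\in S}g(x-y)q_xq_y ,\qquad\text{where}\\
\Phi_x(\phi,d)=E^0_x+\phi_x+\frac12\sum_i\zeta_i\bigl[g(x-z_i-d_i)-g(x-z_i')\bigr].
\end{gather*}
Given $q$ and $\Phi$, write $\Delta(\tau)=H_\Phi(q+\tau)-H_\Phi(q)$. For a quadratic form $Q$ on $\bbR^S$, set
\begin{equation}\label{Xi}
\Xi_Q(q,\Phi)=\sum_{\tau:\,q+\tau\in\Sigma}e^{-\beta[\Delta(\tau)+Q(\tau)]}.
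\end{equation}
Thus $1/\Xi_0$ is the Gibbs measure of $H_\Phi$ on $\Sigma$. Adding a constant to $\Phi$ does not change \eqref{Xi}.

A \emph{bump of scale} $L\in[1,N]$ is a function $f\in C^2(\bbT)$, supported in a ball of radius $3L$ with center in $B_{R+L}$, such that $|f|+L|\nabla f|+L^2|\nabla^2f|\le1$. Let $\lambda_L=\max\{\La,\log(R+4L)\}$. For $q\in\Sigma$, let $\cJ(q)$ be the set of $j$ such that $x_j$ is occupied. We call $q$ \emph{good} if
\begin{enumerate}[(G1)]
\item $|f\cdot q|\le\lambda_L^7L$ for every bump $f$ of scale $L$, where $f\cdot q=\sum_{x\in S}f(x)q_x$;
\item $\cJ(q)$ contains at least $n/20$ indices from each group.
\end{enumerate}
The set $\Sigma_*$ of good configurations is $\cF$-measurable.

\begin{lemma}\label{reduce}
The probability in Theorem \ref{soft} is at most $Ce^{-2\La}+\bbE[\one_\cA M_*]$, where
\[
M_*=\bfE\Bigl[\one_\cD\sum_{q\in\Sigma_*}\frac{\one\{\Delta(\tau_j)>w\text{ for all }j\in\cJ(q)\}}{\Xi_0(q,\Phi)}\Bigr].
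\]
\end{lemma}
\begin{proof}
We discard a bounded number of events, each of probability at most $e^{-2\La}$. By Lemma \ref{typical}, we may assume that the environment is regular and the configuration stable. By Gaussian tail bounds, we may assume that all perturbations are at most $\La^{-9}$ for the points that lie in $B_{R^3}$ before or after their displacement.

Split the cubes into disjoint boxes of side $10$. Each box of $C_i$ contains a suitable pair of $\xi^0$, at distance more than $3$ from its boundary, with probability at least $c\La^{-24}$, independently of the others. Similarly, each box of a test cube contains a pair of $\xi$ satisfying \eqref{shape}, with $|E^0_x-E^0_y|\le s$ and no other site within distance $3$, with probability at least $cp^3s$. Since the displacements are small, the latter pair is not frozen and qualifies as a test pair. So a given cube lacks a pair with probability at most $e^{-c\La^5}$. We may thus assume $\cA\cap\cD$.

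By Lemma \ref{close}, the configuration is now the extension of some $q\in\Sigma$. The same lemma shows that $j\in\cJ(q)$ whenever $\phi_{y_j}-\phi_{x_j}\ge2s$. Given $\cF$, these events are independent and have probability more than $1/15$. So we may assume (G2).

Exchanging the two marks $E^0$ in a frozen pair does not affect the selection. Hence the $\zeta_i$ are independent fair signs, given the positions, the displacements and the selected pairs. The smoothed potential of the frozen pairs at $z$ is a sum of these signs with coefficients $O(\La^{-8}(1+|z-z_i|)^{-2})$. It is $o(1)$ outside $B_{R^4}$, and its gradient is $O(\La^{-8}\log R)$ everywhere. Hoeffding's inequality at the integer points of $B_{R^4}$ allows us to assume that it is everywhere bounded by $2$. By Lemma \ref{screen}(ii) and \eqref{smear}, the charges in $S$ alone then satisfy $\int_{B(z,1)}|g*q-\mu|\le C\lambda(z)^6$ for all $z$. Now (G1) follows from
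\[
f\cdot q=-\frac1{4\pi}\int(g*q-\mu)\,\Delta f+N^{-3}\Bigl(\sum_xq_x\Bigr)\int f .
\]

Finally, the extension of $q$ has $\pi$-probability at most $1/\Xi_0(q,\Phi)$. If it has no soft dipole with direction $e$ in $B_R$, then $\Delta(\tau_j)>w$ for all $j\in\cJ(q)$.
\end{proof}

From now on we fix a realization of $\cF$ in $\cA$. It remains to prove that $M_*\le e^{-2\La}$.

\section{Adding a quadratic form}\label{forms}

We consider forms
\begin{equation}\label{form}
Q(\tau)=\int(f\cdot\tau)^2\,\mathfrak a(df)+\sum_{x\in S}b_x\tau_x^2 ,
\end{equation}
where $b_x\ge0$ and $\mathfrak a$ is a finite positive measure on bumps, each with a specified scale $L$. The \emph{cost} of this representation is
\[
\|Q\|=\int_{L\le R^2}L^{3/2}\,\mathfrak a(df)+\int_{L>R^2}L^{3}\,\mathfrak a(df)+\sum_xb_x .
\]
Replacing $1/\Xi_0$ by $1/\Xi_Q$ increases the weight of every configuration. The next proposition says that the total weight stays bounded if the cost is small.

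\begin{proposition}\label{mass}
If $\|Q\|\le R^{-1/100}$, then for every unit vector $v\in\bbR^S$,
\[
\bfE\Bigl[\one_\cD\,e^{|v\cdot\phi|/s}\sum_{q\in\Sigma_*}\frac1{\Xi_Q(q,\Phi)}\Bigr]\le C .
\]
\end{proposition}

\subsection{Generating a bump by moving the frozen pairs}
Let $f$ be a bump of scale $L\le R^2$, and let $\bar f=N^{-3}\int f$. Its support is covered by the cubes $C_i$. Set
\[
\delta_i(f)=\frac{\zeta_i}{2\pi}\int_{C_i}\nabla f,\qquad r(f)=f-\bar f-\partial_d\Phi(\phi,d)\,\delta(f)\in\bbR^S .
\]
Thus $r(f)$ is the part of $f-\bar f$ which is not produced, to first order, by the displacement $\delta(f)$. It depends on $d$ but not on $\phi$. For $L>R^2$ we set $\delta(f)=0$, $\bar f=0$ and $r(f)=f$.

\begin{lemma}\label{emulate}
If $\max_i|d_i|\le1/4$, the Euclidean norms of these vectors satisfy
\[
\lambda_L^7L\,\bigl(|\delta(f)|+|r(f)|\bigr)\preceq
\begin{cases}L^{3/2}&\text{if }L\le R^2,\\ L^3&\text{if }L>R^2 .\end{cases}
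\]
\end{lemma}
\begin{proof}
For $L>R^2$, use $|r(f)|^2\le C\lambda_LL^3$ and $\lambda_L^8\preceq L^{1/2}$. Let $L\le R^2$. At most $CL^3$ cubes meet the support of $f$, and $|\delta_i(f)|\preceq1/L$. Hence $|\delta(f)|^2\preceq L$. Since $f(x)-\bar f=-\frac1{4\pi}\int\nabla f(z)\cdot\nabla g(x-z)\,dz$, we have
\[
r_x(f)=\frac1{4\pi}\sum_i\int_{C_i}\nabla f(z)\cdot\bigl[\nabla g(x-z_i-d_i)-\nabla g(x-z)\bigr]\,dz .
\]
The $i$-th term is $\preceq L^{-1}(1+|x-z_i|)^{-3}$ in absolute value. For $|x-z_i|\ge10\La^{10}$ this follows from the bound on $\nabla^2g$. Otherwise it follows from $|x-z_i-d_i|\ge1/2$ and the local integrability of $\nabla g$. Let $z_f$ be the center of the ball supporting $f$. Summing over $i$ gives $|r_x(f)|\preceq L^2(L+|x-z_f|)^{-3}$. Hence $|r(f)|^2\preceq L$.
\end{proof}

\subsection{Proof of Proposition \ref{mass}}
Let $\pi^Q_\Phi$ be the Gibbs measure of $H_\Phi+Q$ on $\Sigma$. Let
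\[
U_q=\nabla Q(q)=2\int(f\cdot q)f\,\mathfrak a(df)+2(b_xq_x)_{x\in S}.
\]
Since $Q(q+\tau)-Q(q)=U_q\cdot\tau+Q(\tau)$, we have
\begin{equation}\label{key}
1/\Xi_Q(q,\Phi+U_q)=\pi^Q_\Phi(q).
\end{equation}

We realize the shift by $U_q$ as a change of variables. For $q\in\Sigma_*$ set
\begin{gather*}
\delta_q=2\int(f\cdot q)\,\delta(f)\,\mathfrak a(df),\\
\theta_q(d)=U_q-2\int(f\cdot q)\bar f\,\mathfrak a(df)-\bigl[\Phi(0,d+\delta_q)-\Phi(0,d)\bigr].
\end{gather*}
The map $T_q(\phi,d)=(\phi+\theta_q(d),d+\delta_q)$ is defined almost everywhere, is invertible, and preserves Lebesgue measure. By construction, $\Phi\circ T_q$ equals $\Phi+U_q$ up to a constant. By (G1) and Lemma \ref{emulate}, $|\delta_q|\preceq\|Q\|$, so $|\delta_q|\le1/8$. Thus $T_q(\phi,d)\in\cD$ implies the event $\cD'=\{\max_i|d_i|\le1/4\}$.

The Gaussian density at $T_q(\phi,d)$, divided by the density at $(\phi,d)$, is at most $\exp\{\cN_d(\phi)+\cN'(d)\}$, where
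\[
\cN_d(\phi)=s^{-2}\max_{q\in\Sigma_*}|\phi\cdot\theta_q(d)|,\qquad
\cN'(d)=s^{-2}\max_{q\in\Sigma_*}|d\cdot\delta_q| .
\]
We claim that
\begin{equation}\label{semi}
\bfE\,\cN'\le1,\qquad\text{and}\qquad\bfE[\cN_d(\phi)\mid d]\le1\quad\text{on }\cD' .
\end{equation}
By (G1), $\cN'\le2s^{-2}\int\lambda_L^7L\,|d\cdot\delta(f)|\,\mathfrak a(df)$. By Lemma \ref{emulate} this has mean $\preceq\|Q\|$, which gives the first bound.

For the second, let $G=g*\phi$ and expand $\Phi(0,d+\delta_q)$ to first order. On $\cD'$ we obtain
\[
|\phi\cdot\theta_q|\le2\int\lambda_L^7L\,|\phi\cdot r(f)|\,\mathfrak a(df)+\sum_xb_x|\phi_x|
+|\delta_q|^2\max_i\sup_{B(z_i,1/2)}|\nabla^2G| .
\]
The first two terms do not depend on $q$ and have conditional mean $\preceq\|Q\|$. The entries of $\nabla^2G$ are harmonic in $B(z_i,1)$, so the supremum is at most $C\int_{B(z_i,3/4)}|\nabla^2G|$. At each point of the last ball, these entries are centered Gaussians with variance at most $C\sum_{x\in S}|x-z_i|^{-6}\preceq1$. There are at most $CR^6$ indices $i$, so the maximum has mean $\preceq1$. This proves \eqref{semi}.

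Both $\cN_d$ and $\cN'$ are seminorms of Gaussian vectors. By \eqref{semi} and Fernique's inequality, $\bfE[\one_{\cD'}e^{2\cN_d+2\cN'}]\le C$. Also $\bfE[\cN_d\mid d]\ge\sqrt{2/\pi}\,|\theta_q(d)|/s$, so $|\theta_q(d)|\le2s$ on $\cD'$. Make the change of variables $T_q$ in the term indexed by $q$, and use \eqref{key}. The expectation in the proposition is then at most
\[
\bfE\Bigl[\one_{\cD'}\,e^{2+|v\cdot\phi|/s+\cN_d+\cN'}\sum_{q\in\Sigma_*}\pi^Q_\Phi(q)\Bigr].
\]
The sum is at most $1$, and Schwarz' inequality concludes the proof. \qed

\section{Proof of Theorem \ref{soft}}\label{proofsoft}

\subsection{The field of a test pair}
Fix a smooth function $\eta$ equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. For $L=1,2,4,\dots$ set $\eta_L(x)=\eta(|x|/L)$ if $L\le N$, and $\eta_L=1$ otherwise. For $L\le N$ let
\[
g_L=(\eta_{2L}-\eta_L)\,g,\qquad u_{j,L}=g_L(\cdot-y_j)-g_L(\cdot-x_j),\qquad u_j=\sum_Lu_{j,L}.
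\]
The function $u_j$ vanishes on the $j$-th test pair. At all other sites of $S$ it equals $g*\tau_j$. By \eqref{green}, $u_{j,L}$ is $CpL^{-2}$ times a bump of scale $L$, supported in $B(x_j,3L)$.

Set $L_1=R^{9/10}$. Split $u_j=u_j^\near+u_j^\far$ into the scales $L\le L_1$ and $L>L_1$. Note that $|u_j^\near|\preceq p$ in the Euclidean norm of $\bbR^S$.

\begin{lemma}\label{twoforms}
There are forms $Q^\near$ and $Q^\far$ of type \eqref{form} such that, for all $\tau\in\{0,\pm1\}^S$,
\begin{gather}
\frac1n\sum_j|u_j^\near\cdot\tau|\le\La^{-3}Q^\near(\tau),\label{near}\\
\max_j|u_j^\far\cdot\tau|\le\frac w{16}+\La^{-1}Q^\far(\tau).\label{far}
\end{gather}
Moreover $Q=2Q^\near+2Q^\far$ satisfies $\|Q\|\le R^{-1/100}$ and $\max_jQ(\tau_j)\le R^{-5/2}$.
\end{lemma}
\begin{proof}
With $\alpha_L=pL^{-11/4}$, set
\[
Q^\near(\tau)=\frac{\La^3}{n}\sum_j\sum_{L\le L_1}\Bigl[\frac{(u_{j,L}\cdot\tau)^2}{\alpha_L}+\alpha_L\sum_{x\in S\cap B(x_j,3L)}\tau_x^2\Bigr].
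\]
If $u_{j,L}\cdot\tau\ne0$, the innermost sum is at least $1$. So the bracket is at least $|u_{j,L}\cdot\tau|$, which gives \eqref{near}. The cost is
\[
\|Q^\near\|\preceq\sum_{L\le L_1}\bigl(p^2L^{-5/2}\alpha_L^{-1}+\alpha_LL^3\bigr)\preceq pL_1^{1/4}=R^{-3/200}.
\]
For $\tau=\tau_i$ we have $|u_{j,L}\cdot\tau_i|\le Cp^2L^{-3}\le\alpha_L$. The bracket is then at most $3\alpha_L$, and it vanishes for all but $C(1+pL)^3$ indices $j$. Since $\alpha_L(1+pL)^3\le Cp$ for $L\le L_1$, we get $Q^\near(\tau_i)\preceq p/(pR)^3=R^{-2.52}$.

For the far part, Sobolev's inequality on balls of radius $L/4$ gives
\[
\max_j(u_{j,L}\cdot\tau)^2\le4p^2\sup_{B_R}|\nabla g_L*\tau|^2\le Cp^2Q_L(\tau),
\]
where, summing over multi-indices $\iota$,
\[
Q_L(\tau)=\sum_{1\le|\iota|\le3}L^{2|\iota|-5}\int_{B_{R+L}}(\partial^\iota g_L*\tau)^2 .
\]
For $z\in B_{R+L}$, the function $L^{1+|\iota|}\partial^\iota g_L(z-\cdot)$ is a bounded multiple of a bump of scale $L$. So $Q_L$ is of type \eqref{form}, with a measure of total mass at most $CL^{-7}(R+L)^3$. Set
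\[
Q^\far=C_0\,\frac{\La p^2}{w}\sum_{L>L_1}L^{1/100}\,Q_L .
\]
For $C_0$ large, \eqref{far} follows from $|t|\le w/16+4t^2/w$ and Schwarz' inequality over the scales.

Now $p^2/w=R^{1.77}$. Up to a factor $C\La$, the cost of scale $L$ is at most $R^{4.77}L^{-5.49}$ for $L_1<L\le R$, at most $R^{1.77}L^{-2.49}$ for $R<L\le R^2$, and at most $R^{1.77}L^{-0.99}$ for $L>R^2$. Hence $\|Q^\far\|\preceq R^{-0.17}$, uniformly in $N$. Finally, $|f\cdot\tau_i|\le2p/L$ for a bump of scale $L$. So $Q^\far(\tau_i)\le4p^2L_1^{-7/2}\|Q^\far\|\le R^{-3}$.
\end{proof}

\subsection{Choosing the strength of the form}
Let $\chi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,3/4]$ and to $1$ on $[1,\infty)$. For $t\in[0,1]$ define
\begin{gather*}
W_t(q,\Phi)=\frac1{\Xi_{tQ^\near}(q,\Phi)}\prod_{j\in\cJ(q)}\chi\Bigl(\frac{\Delta(\tau_j)+tQ^\near(\tau_j)}{w}\Bigr),\\
M(t)=\bfE\Bigl[\one_\cD\sum_{q\in\Sigma_*}W_t(q,\Phi)\Bigr].
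\end{gather*}
For fixed $q$, the weight $W_t$ is a smooth function of the numbers $\Delta(\tau)+tQ^\near(\tau)$. It is nondecreasing in each of them, with bounded derivatives. The derivative of $\Delta(\tau)$ with respect to $\Phi$ in a direction $v$ is $v\cdot\tau$. Setting $v_j=\La u_j^\near$, we obtain from \eqref{near} and the chain rule that
\begin{equation}\label{deriv}
\frac1n\sum_j|\partial_{v_j}W_t|\le\La^{-2}\,\partial_tW_t .
\end{equation}

Suppose, for a contradiction, that $M_*>e^{-2\La}$. The function $M$ is nondecreasing and $M(0)\ge M_*$. Since $W_t\le1/\Xi_Q$, Proposition \ref{mass} gives $M(1)\le C$. By the mean value theorem for $\log M$, we can fix $t\in[0,1]$ such that
\begin{equation}\label{choice}
M'(t)\le3\La M(t),\qquad M(t)>e^{-2\La}.
\end{equation}
Let $\langle\cdot\rangle$ be the expectation for the law of $(q,\phi,d)$, $q\in\Sigma_*$, with weight $\one_\cD W_t/M(t)$. Define
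\[
\cB_j=\{W_t(q,\Phi+v_j)<W_t(q,\Phi)/4\}.
\]
This is the event that the near field of the $j$-th pair, amplified $\La$ times, destabilizes $q$.

\begin{lemma}\label{stable}
We have $n^{-1}\sum_j\langle\one_{\cB_j}\rangle\le1/40$.
\end{lemma}
\begin{proof}
By Proposition \ref{mass}, Jensen's inequality and \eqref{choice},
\begin{equation}\label{jensen}
\langle|v_j\cdot\phi|\rangle\le s|v_j|\log\bigl(C/M(t)\bigr)\preceq p .
\end{equation}
Fix $q$ and $d$, and let $F(\phi)$ be the product of $W_t$ and the Gaussian density of $\phi$. On $\cB_j\cap\{|v_j\cdot\phi|\le s^2/2\}$ we have $F(\phi+v_j)\le F(\phi)/2$. Therefore
\[
\int_{\cB_j}F\le2\int|F(\cdot+v_j)-F|+\frac2{s^2}\int|v_j\cdot\phi|\,F .
\]
The first integral on the right is at most $\int|\partial_{v_j}F|$. Differentiate the two factors of $F$, sum over $q$ and integrate over $d$. This gives
\[
\langle\one_{\cB_j}\rangle\le\frac2{M(t)}\bfE\Bigl[\one_\cD\sum_{q\in\Sigma_*}|\partial_{v_j}W_t|\Bigr]+\frac4{s^2}\langle|v_j\cdot\phi|\rangle .
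\]
By \eqref{deriv}, \eqref{choice} and \eqref{jensen}, the quantity in the statement is at most $6/\La+o(1)$.
\end{proof}

\subsection{Making the test pairs soft}
A \emph{selection} for $q$ is a set $J\subset\cJ(q)$ with exactly one index from each group. It is \emph{safe} if none of the events $\cB_j$, $j\in J$, occurs. By (G2) there are at least $(n/20)^\La$ selections, and the fraction that are not safe is at most $20n^{-1}\sum_j\one_{\cB_j}$. By Lemma \ref{stable},
\begin{equation}\label{count}
\frac12\Bigl(\frac n{20}\Bigr)^\La M(t)\le\sum_{q\in\Sigma_*}\sum_J\bfE\bigl[\one_\cD\,W_t\,\one\{J\text{ is safe}\}\bigr].
\end{equation}
For given $q$ and $J$, consider the events
\begin{gather*}
A_J=\{\Delta(\tau_j)>w/2\text{ for all }j\in\cJ(q)\setminus J\},\\
A'_J=\{w/4\le\Delta(\tau_j)\le w/2\text{ for all }j\in J\}.
\end{gather*}

\begin{lemma}\label{surgery}
For every $q\in\Sigma_*$ and every selection $J$,
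\[
\bfE\bigl[\one_\cD\,W_t\,\one\{J\text{ is safe}\}\bigr]\le4\Bigl(\frac2w\Bigr)^\La\,\bfE\Bigl[\frac{\one_\cD\,\one_{A_J\cap A'_J}}{\Xi_Q(q,\Phi)}\Bigr].
\]
\end{lemma}
\begin{proof}
For $P\subset J$, a subscript $P$ denotes the sum over $j\in P$. Let $\mathcal T$ be the set of $\tau$ that vanish on the pairs of $J$ and satisfy $q+\tau\in\Sigma$. Set
\[
Y=\sum_{P\subset J}\sum_{\tau\in\mathcal T}\exp\bigl\{-\beta\bigl[\Delta(\tau)+u_P^\near\cdot\tau+tQ^\near(\tau)\bigr]\bigr\}.
\]
Neither $Y$ nor $A_J$ depends on the variables $\phi_{x_j},\phi_{y_j}$, $j\in J$. The lemma follows by combining the next three steps.

\smallskip
\emph{Step 1: if $J$ is safe, then $W_t\le2^{\La+2}\,\one_{A_J}/Y$.}
We may assume $W_t>0$. Then $A_J$ holds, because $Q^\near(\tau_j)\le w/4$. The function $\Xi_{tQ^\near}(q,\cdot)$ is convex. It is at most $4/W_t(q,\Phi)$ at $\Phi$ and at each of the points $\Phi+v_j$, $j\in J$. Since $|P|\le\La$, the point $\Phi+u_P^\near$ is a convex combination of these. So each of the $2^\La$ inner sums in $Y$ is at most $4/W_t(q,\Phi)$.

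\smallskip
\emph{Step 2: on $\cD$, the event $A'_J$ has probability at least $w^\La$, given all variables except $\phi_{x_j},\phi_{y_j}$, $j\in J$.}
We have $\Delta(\tau_j)=\Phi_{y_j}-\Phi_{x_j}+u_j\cdot q$. By (G1), $|u_j\cdot q|\le\sum_LCpL^{-1}\lambda_L^7\preceq p$. The frozen pairs contribute at most $Cp\sum_i|x_j-z_i|^{-3}\preceq p$ to $|\Phi_{y_j}-\Phi_{x_j}|$, and the marks $E^0$ contribute at most $s$. So $\Delta(\tau_j)=\phi_{y_j}-\phi_{x_j}+c_j$, where $c_j$ does not depend on $\phi$ and $|c_j|\le2s$. The conditions defining $A'_J$ are conditionally independent, and each has probability at least $cw/s\ge w$.

\smallskip
\emph{Step 3: on $A'_J$ we have $\Xi_Q(q,\Phi)\le Y$.}
Every element of $\Sigma$ can be written uniquely as $q+\tau+\tau_P$, with $\tau\in\mathcal T$ and $P\subset J$. Since $H_\Phi$ is quadratic,
\[
\Delta(\tau+\tau_P)=\Delta(\tau)+u_P^\near\cdot\tau+\sum_{j\in P}\Delta(\tau_j)+u_P^\far\cdot\tau+\sum_{\{i,j\}\subset P}u_i\cdot\tau_j .
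\]
On $A'_J$ the first sum is at least $|P|w/4$. By \eqref{far}, $u_P^\far\cdot\tau\ge-|P|w/16-Q^\far(\tau)$. Distinct pairs of $J$ belong to different groups, so $|u_i\cdot\tau_j|\preceq p^2R^{-3}$, and the last sum is at least $-|P|w/16$. Moreover, since $Q$ is a nonnegative form,
\[
Q(\tau+\tau_P)\ge\tfrac12Q(\tau)-Q(\tau_P)\ge Q^\near(\tau)+Q^\far(\tau)-|P|w/16 ,
\]
where we used $Q(\tau_P)\le|P|^2R^{-5/2}$. Adding these bounds,
\[
\Delta(\tau+\tau_P)+Q(\tau+\tau_P)\ge\Delta(\tau)+u_P^\near\cdot\tau+tQ^\near(\tau).
\]
This compares $\Xi_Q$ and $Y$ term by term.
\end{proof}

We can now conclude. For fixed $q$ the events $A_J\cap A'_J$ are disjoint, because on each of them $J=\{j\in\cJ(q):\Delta(\tau_j)\le w/2\}$. By \eqref{count}, Lemma \ref{surgery} and Proposition \ref{mass},
\[
M(t)\le8\Bigl(\frac{40}{nw}\Bigr)^\La\,\bfE\Bigl[\one_\cD\sum_{q\in\Sigma_*}\frac1{\Xi_Q(q,\Phi)}\Bigr]\le C\Bigl(\frac{40}{nw}\Bigr)^\La .
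\]
By \eqref{enne} the right side is smaller than $e^{-2\La}$, which contradicts \eqref{choice}. Hence $M_*\le e^{-2\La}$ on $\cA$, and Theorem \ref{soft} follows from Lemma \ref{reduce}. \qed

\appendix

\section{The model without interaction}\label{free}

We check that the upper bound in Theorem \ref{main} is caused by the Coulomb term, and not by the finite volume.

\begin{proposition}
Replace $g$ by $0$ in $H$, and let $m=1$. If $\beta\to\infty$ and $\beta\le N\le\exp(\beta^{1/4})$, then $\sigma\ge\exp\{-C(\beta\log N)^{1/4}\}$ with probability tending to one.
\end{proposition}
\begin{proof}
The law $\nu$ has a continuous positive density. Let $\mu$ be its median. Set $\varepsilon=\beta^{-3/4}(\log N)^{1/4}$ and $r=C_1\beta\varepsilon$, so that $r^3\varepsilon=C_1^3\log N$. For $C_1$ large, the following holds with probability tending to one. Every ball of radius $r$ contains a site with mark in $[\mu+2\varepsilon,\mu+3\varepsilon]$ and a site with mark in $[\mu-3\varepsilon,\mu-2\varepsilon]$. More than half of the marks are below $\mu+\varepsilon$, more than half are above $\mu-\varepsilon$, and $|\xi|\le2N^3$.

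With $\pi$-probability at least $1-|\xi|^2e^{-\beta\varepsilon}\ge1/2$, no hop lowers $H$ by $\varepsilon$ or more. In such a configuration all sites of the first kind are empty and all sites of the second kind are occupied. The argument of Section \ref{lower} then applies, with steps of length at most $6r$ and excess energy at most $6\varepsilon$. It gives $\sigma\ge N^{-C}\exp\{-6r/a-6\beta\varepsilon\}$, which is the claim.
\end{proof}

\end{document}
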